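\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathbf X}
\newcommand{\RS}{\overline\Sigma{}^\infty}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Int}{Int}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Classification of embeddings\\ in codimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a closed smooth $n$-manifold and let $E^m(N)$ be the set of isotopy classes of smooth embeddings $N\to S^m$.
We describe this set for every $N$ and every $m\ge\max\{n+3,6\}$.
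The complete invariants are the regular homotopy class, finitely many cohomology classes of $N$ of degree less than $m/2$, and one element of a stable homotopy group.
We give the obstructions to realizing these invariants, and their indeterminacy.
For $3m\ge4n+6$ the answer is expressed through immersions of $N$ and the Spanier--Whitehead dual of $N$.
If $N$ has no cells of dimensions from $m-n-2$ to $(n+1)/2$, then $E^m(N)$ is either empty or an abelian group given by an exact sequence.
The proof uses surgery on the exterior of an embedding.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and earlier work}

The Knotting Problem asks for a description of the set $E^m(N)$ of isotopy classes of embeddings of a closed $n$-manifold $N$ into $S^m$; see the survey \cite{Sk06}.
Haefliger reduced it to homotopy theory for all $N$ when $2m\ge3n+4$ \cite{Ha63}, and for knots and links when $m\ge n+3$ \cite{Ha66A,Ha66C}.
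A.~Skopenkov described $E^m(S^p\times S^q)$ for $m\ge2p+q+3$ up to an extension, and put forward knotted tori as a step towards arbitrary manifolds \cite{Sk15}.
This paper deals with arbitrary manifolds.

Two general theories apply when $m\ge n+3$.
Surgery replaces embeddings by Poincar\'e embeddings \cite[\S11]{Wa70}, \cite{GKW}, but does not say how to list the possible complements.
Browder's embedding theorem \cite{Br68} avoids the complement at the price of one dimension.
Embedding calculus \cite{GKW,GK15} gives a tower built from configuration spaces.
Munson identified its obstruction in the range of three quarters \cite{Mu05}, and Fresse, Turchin and Willwacher gave a rational model \cite{FTW}.

The work closest to ours is the classification of 3-manifolds in $S^6$ \cite{Sk08} and of 4-manifolds in $S^7$ \cite{Sk10,CS11}.
There Kreck's modified surgery \cite{Kr99} is applied to the exterior, and an embedding is described by a cohomology class (the Whitney invariant) followed by a bordism class (the Kreck invariant).
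We take this idea from those papers and show that the same pattern holds in all dimensions and all codimensions $\ge3$.
There are three steps.

$\bullet$ If the exterior is remembered up to dimension $[(m-1)/2]$, then only framed bordism remains. There is no further surgery obstruction.

$\bullet$ The possible truncated exteriors can be listed using only homology and the cohomology of $N$.

$\bullet$ Over the upper half of the cells of $N$ the resulting problem is linear.

The surgery that we use is classical.
To our knowledge Theorems \ref{t:main}--\ref{t:ab} are new in this generality.
They reduce the Knotting Problem to homology and stable homotopy calculations, but do not carry these out; see Remark \ref{r:lim}.

\subsection{Statements of main results}\label{s:stat}

Manifolds and embeddings are smooth, and `framed' means `stably framed'.
Throughout, $N$ is a non-empty closed $n$-manifold, not necessarily connected or orientable, and
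$$k:=m-n\ge3,\qquad m\ge6,\qquad h:=[(m-1)/2].$$
Pushouts and fibres are homotopy pushouts and homotopy fibres.
The `space of' objects of some kind is the classifying space of these objects and their equivalences.
A map is $j$-connected if its fibres are $(j-1)$-connected.
We write $P_jY$ for the $j$-th Postnikov section of $Y$.
We identify the reduced stable homotopy group $\pi^s_i(Y)$ with the kernel of the map of framed bordism groups $\Omega^{fr}_i(Y)\to\Omega^{fr}_i$.

\smallskip
{\bf Definition of $\I$, $D$ and $S$.}
A {\it formal immersion} is a $k$-dimensional vector bundle $\nu$ over $N$ with a stable trivialization $\varphi$ of $TN\oplus\nu$.
The space $\I$ of formal immersions is the space of sections of a bundle over $N$ with fibre $O/O_k$.
By the Smale--Hirsch theorem $\pi_0\I$ is the set of regular homotopy classes of immersions $N\to S^m$.
Let $D$ and $S$ be the disc and sphere bundles of $\nu$.
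Then $D$ is a framed $m$-manifold with boundary $S$.

\smallskip
{\bf Definition of a type and of $\T_j$, $\T$.}
For $1\le j\le h$ a {\it $j$-type} is a formal immersion together with a space $Y$ and a map $\lambda:S\to Y$ such that

$\bullet$ $Y$ is simply connected and $\pi_i(Y)=0$ for $i>j$;

$\bullet$ the space $U:=D\cup_\lambda Y$ is $(j+1)$-connected.

Let $\T_j$ be the space of $j$-types.
A {\it type} is an $h$-type, and $\T:=\T_h$.
Postnikov truncation gives maps
$$\T=\T_h\to\T_{h-1}\to\dots\to\T_1=\I.$$
An embedding $f$ with exterior $C_f$ has a type $t_f$.
It consists of the normal bundle of $f$, the standard framing of $S^m$, and the map $S=\partial C_f\to P_hC_f$.
Indeed, $C_f$ is simply connected because $k\ge3$, and $S^m=D\cup C_f\to U$ is $(h+1)$-connected.

\smallskip
{\bf Definition of $b(t)$ and $F(t)$.}
For a type $t$ let $b(t)\in\pi^s_{m-1}(Y)$ be the bordism class of $\lambda:S\to Y$.
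A {\it filling} of $t$ is a compact framed $m$-manifold $W$ with $\partial W=S$, together with an extension $W\to Y$ of $\lambda$.
We require that the framings of $D$ and $W$ fit together, and that $D\cup W$ is a framed boundary.
Let $F(t)$ be the set of fillings up to framed bordism over $Y$ relative to $S$.
Then $F(t)\ne\emptyset$ if and only if $b(t)=0$.
In that case $\pi^s_m(Y)$ acts freely and transitively on $F(t)$ by disjoint union.

A path in $\T$ consists of a formal immersion over $N\times I$, an identification of the two spaces $Y$, and an extension of the two maps $\lambda$ to the sphere bundle over $N\times I$.
Gluing on this sphere bundle transports fillings along the path.
So $\pi_1(\T,t)$ acts on $F(t)$.
The exterior $C_f$ is a filling of $t_f$.

\begin{Theorem}[Classification; proved in \S\ref{s:main}]\label{t:main}
The assignment $f\mapsto(t_f,C_f)$ gives a bijection
$$E^m(N)\ \longrightarrow\ \bigsqcup_{[t]\in\pi_0\T}F(t)/\pi_1(\T,t).$$
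In particular:

(a) A type $t$ is the type of an embedding if and only if $b(t)=0$.

(b) Embeddings $f,g$ are isotopic if and only if there is a path from $t_f$ to $t_g$ for which the closed framed manifold $C_f\cup(S\times I)\cup(-C_g)$ represents zero in $\pi^s_m(Y)$.
\end{Theorem}

The next result lists the types.

\begin{Theorem}[Types; proved in \S\ref{s:types}]\label{t:types}
Let $2\le j\le h$, and let $t'$ be a $(j-1)$-type with spaces $Y'$ and $U'$.
Put $\pi:=H_{j+1}(U')$ and let $\kappa\in H^{j+1}(U';\pi)$ be the fundamental class.
The fibre of $\T_j\to\T_{j-1}$ over $t'$ is non-empty if and only if
$$\kappa|_N=0\in H^{j+1}(N;\pi).$$
In that case $H^j(N;\pi)$ acts freely and transitively on the set of components of the fibre, and each component has fundamental group $H^{j-1}(N;\pi)$.
For every $j$-type in the fibre, $Y$ is the fibre of $\kappa|_{Y'}:Y'\to K(\pi,j+1)$.
\end{Theorem}

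{\bf Comment.}
For $j<k-1$ we have $\pi=0$.
For $j=k-1$ and $N$ connected and oriented we have $\pi=\Z$, and $\kappa|_N$ is the Euler class of $\nu$.
So an embedding is described by

$\bullet$ its regular homotopy class;

$\bullet$ successive {\it Whitney invariants}, whose differences lie in $H^j(N;\pi_j(C_f))$ for $k-1\le j\le h$;

$\bullet$ a {\it Kreck invariant}, whose differences lie in $\pi^s_m(P_hC_f)$.

Each invariant is defined modulo the action of the fundamental group of the preceding stage.
The groups $\pi_j(C_f)$ and the space $P_hC_f$ need not be known in advance, since Theorem \ref{t:types} produces them by homology calculations.

\smallskip
In a range well below the metastable one, the space $Y$ does not depend on the embedding.

\smallskip
{\bf Definition of $Y_N$ and $\LL$.}
Let $\X$ be the $(m-1)$-fold suspension of the Spanier--Whitehead dual of $N_+$.
Let $\X_h$ be its $h$-th Postnikov section, and put $Y_N:=\Omega^\infty\X_h$.
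For a formal immersion, Atiyah duality identifies $\X$ with the desuspended Thom spectrum $\Sigma^{-1}N^\nu$.
This gives a cofibre sequence
$$\Sigma^{-1}\Sigma^\infty N_+\overset e\to\X\overset\beta\to\Sigma^\infty S_+\to\Sigma^\infty N_+.$$
A {\it linking structure} is a formal immersion together with a null-homotopy of the composition of $e$ and $\X\to\X_h$.
Let $\LL$ be the space of linking structures.
For a fixed formal immersion the homotopy classes of such null-homotopies, if there are any, form a torsor over the stable group $[\Sigma^\infty N_+,\X_h]$.

A null-homotopy is the same as an extension of $\X\to\X_h$ along $\beta$, so it gives a map $\lambda:S\to Y_N$.
Let $b(\ell)\in\pi^s_{m-1}(Y_N)$ be the class of this map.
A loop in $\LL$ gives a map from a mapping torus of $S$ to $Y_N$.
Its bordism class defines a homomorphism $b_\ell:\pi_1(\LL,\ell)\to\pi^s_m(Y_N)$.

\begin{Theorem}[proved in \S\ref{s:34}]\label{t:34}
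For $3m\ge4n+6$ there is a bijection
$$E^m(N)\ \cong\ \bigsqcup_{[\ell]\in\pi_0\LL,\ b(\ell)=0}\coker\big(b_\ell:\pi_1(\LL,\ell)\to\pi^s_m(Y_N)\big).$$
In particular, $N$ embeds into $S^m$ if and only if $b(\ell)=0$ for some $\ell$.
\end{Theorem}

Our last theorem needs no further dimension restriction.

\smallskip
{\bf Definition of $\T(A)$, $Z$ and $\Gamma$.}
Fix a cell decomposition of $N$ and a subcomplex $A$ containing the $\lceil n/2\rceil$-skeleton.
Define $\T(A)$ as $\T$, but with $\nu$, $\varphi$ and $\lambda$ given only over $A$.
Restriction gives a map $\T\to\T(A)$ (see \S\ref{s:ab}).

For a type $t$ let $Z\to N$ be the fibration whose fibre $Z_x$ is the space of triples consisting of a $k$-dimensional vector space $\nu_x$, a stable trivialization of $T_xN\oplus\nu_x$, and a map $S(\nu_x)\to Y$.
So there is a fibre sequence $\Map(S^{k-1},Y)\to Z_x\to O/O_k$.
The type $t$ is a section of $Z$.
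Let $\Gamma$ be the space of sections that agree with $t$ on $A$, with base point $t$.

\begin{Theorem}[Linearization; proved in \S\ref{s:ab}]\label{t:ab}
Let $t$ be the type of an embedding.
Then $\pi_0\Gamma$ has an abelian group structure, and there is an abelian group $G$ with an exact sequence of groups
\begin{equation}\label{e:seq}
\pi_1\Gamma\to\pi^s_m(Y)\to G\to\pi_0\Gamma\overset b\to\pi^s_{m-1}(Y).
\end{equation}
The group $\pi_1(\T(A),t|_A)$ acts on the set $G$.
The orbits correspond bijectively to the isotopy classes of embeddings $f$ such that $t_f|_A$ lies in the component of $t|_A$.
\end{Theorem}

{\it Plan of the paper.}
Corollaries are stated in \S\ref{s:cor} and deduced in \S\ref{s:rem}.
Subsection \ref{s:types} is independent of the rest of \S\ref{s:proofs}.
Subsections \ref{s:sur} and \ref{s:main} contain the surgery.
Subsections \ref{s:34} and \ref{s:ab} use Theorem \ref{t:main} and are otherwise homotopy-theoretic.

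\subsection{Corollaries}\label{s:cor}

\begin{Corollary}\label{c:gap}
Suppose that $N$ has a cell decomposition with no cells of dimension $j$ for
$$m-n-2\le j\le(n+1)/2.$$
Let $A$ be the $\lceil n/2\rceil$-skeleton.
Let $\eta$ be the $(k-1)$-dimensional vector bundle over $A$ stably equivalent to the normal bundle of $N$, and $A^\eta$ its Thom space.
Then either $E^m(N)$ is empty, or a choice of an embedding makes it an abelian group $G$ fitting into the exact sequence \eqref{e:seq} with $Y=P_h(A^\eta)$.
\end{Corollary}

The hypothesis holds in each of the following cases:

$\bullet$ $N$ is arbitrary and $2m\ge3n+6$;

$\bullet$ $N$ is a disjoint union of spheres of dimension $n\ge2$;

$\bullet$ $N$ is an $S^q$-bundle over any closed $p$-manifold, where $q\ge p+2$ and $m\ge2p+q+3$.

The last case includes the knotted tori of \cite{Sk15} with $q\ge p+2$.
The examples in \cite[\S2.1]{Sk15} show that for $m=2p+q+2$ there may be no group structure compatible with the usual constructions.

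\begin{Corollary}\label{c:calc}
Let $3m\ge4n+6$ and put $D_j:=(\X_h^{\wedge j})_{h\Sigma_j}$, the $j$-th extended power of $\X_h$.
For $i=m-1,m$ the group $\pi^s_i(Y_N)$ of Theorem \ref{t:34} fits into an exact sequence
$$\pi_{i+1}(D_2)\to\pi_i(D_3)\to\pi^s_i(Y_N)\to\pi_i(D_2)\to\pi_{i-1}(D_3).$$
\end{Corollary}

\begin{Corollary}\label{c:hom}
Let $V$ be an oriented cobordism between closed $n$-manifolds $N_0$ and $N_1$ such that both inclusions induce isomorphisms in integral homology.
Then $V$ determines a bijection $E^m(N_0)\to E^m(N_1)$.
\end{Corollary}

\subsection{Proofs of corollaries, a calculation, remarks}\label{s:rem}

\begin{proof}[Proof of Corollary \ref{c:gap}]
We have $\dim A\le k-3$.
Since $O/O_k$ is $(k-1)$-connected, the space of formal immersions over $A$ is non-empty and simply connected.
Theorem \ref{t:types} holds over $A$ with the same proof.
Only the stages $j\ge k-1$ are non-trivial, and for them $H^{j+1}$, $H^j$ and $H^{j-1}$ of $A$ vanish.
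So $\T(A)$ is non-empty and simply connected, and $E^m(N)\cong G$ by Theorem \ref{t:ab}.

It remains to exhibit one point of $\T(A)$.
Take $\nu=\eta\oplus1$.
Collapsing the section of $S$ gives a map $S\to A^\eta$ whose pushout with $S\to A$ is contractible.
So its composition with $A^\eta\to P_h(A^\eta)$ is a type over $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:calc}]
The spectrum $\X_h$ is $(k-2)$-connected.
So $\Sigma^\infty\Omega^\infty\X_h$ is the limit of a tower with layers $D_1=\X_h,D_2,D_3,\dots$, see \cite{AK}.
For $j\ge4$ the layer $D_j$ is $(4k-5)$-connected, while $m\le4k-6$.
The layer $D_1$ has no homotopy above degree $h<m-1$.
So only $D_2$ and $D_3$ contribute.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:hom}]
Define types over $V$ using a $k$-dimensional bundle $\nu$ and a stable trivialization of $TV\oplus\nu$.
The bundle with fibre $O/O_k$ is induced from the simply connected space $BSO$, and every $Y$ is simply connected.
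Hence the obstruction groups for extending a type from $N_i$ to $V$ are cohomology groups with constant coefficients, and they vanish.
The condition on $U$ is homological, so it is not affected.
Thus both restriction maps between the spaces of types are homotopy equivalences.
The sphere bundle over $V$ is a framed cobordism over $Y$, and gluing it on identifies the sets of fillings.
Apply Theorem \ref{t:main}.
\end{proof}

{\bf A test calculation.}
Let $N=S^3$ and $m=6$.
Then $h=2$ and $Y_N=\mathbb CP^\infty$.
The standard immersion has only one linking structure $\ell$ because $H^2(S^3)=0$.
We have $\pi_1(\LL,\ell)=0$ because $H^1(S^3)=0$ and $\pi_4(O/O_3)=0$.
So by Theorem \ref{t:34} the knots regularly homotopic to the standard one correspond to the elements of $\pi^s_6(\mathbb CP^\infty)\cong\Z$ \cite{Mo68}.
This agrees with Haefliger's result $E^6(S^3)\cong\Z$ \cite{Ha66A}.

\begin{Remark}[what is not done here]\label{r:lim}
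(a) We do not give a closed formula for $E^m(N)$.
For a given $N$ one still has to compute $\pi^s_{m-1}(Y)$, $\pi^s_m(Y)$ and the actions of the fundamental groups.
We obtain no new numerical tables.

(b) For knotted tori we do not compare the group $G$ with the parametric connected sum of \cite{Sk15}, and we make no claim about the splitting conjectured there.
\end{Remark}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:types}}\label{s:types}

A point of the fibre over $t'$ consists of a fibration $Y\to Y'$ whose fibre is $K(\pi',j)$ for some abelian group $\pi'$, and of a lift $\lambda:S\to Y$ of $\lambda'$, such that $U$ is $(j+1)$-connected.

First ignore the condition on $U$.
Since $Y'$ is simply connected, the fibration is principal.
So our data are a group $\pi'$, a map $Y'\to K(\pi',j+1)$, and a null-homotopy of the composition of this map with $\lambda'$.
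By the universal property of the pushout $U'=D\cup Y'$, the last two items amount to a map
$$\kappa':U'\to K(\pi',j+1)\quad\text{and a null-homotopy of}\quad\kappa'|_N.$$

Now consider the condition on $U$.
The projection $S\to N$ is bijective on $\pi_0$ and $\pi_1$, so $U$ is simply connected.
By excision $H_i(U',U)\cong H_i(Y',Y)$.
By the Serre spectral sequence this group is zero for $i\le j$, is $\pi'$ for $i=j+1$, and is zero for $i=j+2$.
For the last assertion we use $H_1(Y')=0$ and $H_{j+1}(K(\pi',j))=0$.
The space $U'$ is $j$-connected.
So $U$ is $(j-1)$-connected, and there is an exact sequence
$$0\to H_{j+1}(U)\to H_{j+1}(U')\overset{\kappa'_*}\longrightarrow\pi'\to H_j(U)\to0.$$
Hence $U$ is $(j+1)$-connected if and only if $\kappa'_*$ is an isomorphism.

A pair $(\pi',\kappa')$ with this property is an identification of $P_{j+1}U'$ with a pointed Eilenberg--MacLane space.
This is the same as a choice of a base point in $P_{j+1}U'\simeq K(\pi,j+1)$.
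Thus the fibre over $t'$ maps to the 2-connected space $K(\pi,j+1)$, and the fibre of this map is the space of null-homotopies of $\kappa|_N$.
The latter space is empty if $\kappa|_N\ne0$, and is a torsor over $\Map(N,K(\pi,j))$ otherwise.
All the assertions follow.
\qed

\smallskip
By Theorem \ref{t:types}, induction and Serre's finiteness theorem, the space $Y$ of any type has finitely generated homotopy groups.
So we may assume that $Y$ has finite skeleta.

\subsection{The Surgery Lemma}\label{s:sur}

Let $d\ge6$ and $a:=[d/2]$.
We use two classical results.

\smallskip
{\bf (S1)} Let $W$ be a compact framed $d$-manifold, and $Y$ a connected complex with finite skeleta.
Any map $W\to Y$ can be made $a$-connected by framed surgeries over $Y$ in $\Int W$.
See \cite[Theorem 1.2]{Wa70}, \cite[\S3]{Kr99}.

\smallskip
{\bf (S2)} Let $M$ be a compact framed $(a-1)$-connected $d$-manifold whose boundary is empty or a homotopy sphere.
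Let $\sigma(M)$ be the signature if $d\equiv0\bmod4$, the Arf invariant if $d\equiv2\bmod4$, and zero if $d$ is odd.
This invariant is additive and vanishes on closed framed boundaries.
Each of its values is attained by a framed $(a-1)$-connected plumbing bounded by a homotopy sphere.

If $\sigma(M)=0$, then $M$ can be made $a$-connected by finitely many framed surgeries on $a$-spheres, passing through $(a-1)$-connected manifolds.
At each step only the homology class of the sphere is prescribed, and any embedded sphere in that class may be used.
See \cite[\S\S6--8]{KM}, \cite[Chapters IV, V]{Br72}.

\begin{Lemma}[Surgery Lemma]\label{l:sur}
Let $M=P\cup W$ be a compact framed $d$-manifold whose boundary is empty or a homotopy sphere.
Here $P$ and $W$ are submanifolds of codimension zero meeting along a common part $R$ of their boundaries.
Let $W\to Y$ be a map to a simply connected complex with finite skeleta, such that $U:=P\cup_RY$ is $a$-connected.

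(a) By framed surgeries over $Y$ in $\Int W$ one can make $W$ simply connected and $M$ $(a-1)$-connected.

(b) If $W$ and $M$ have these properties and $\sigma(M)=0$, then by further such surgeries one can make $M$ $a$-connected, keeping $W$ simply connected.
\end{Lemma}

\begin{proof}
(a) Apply (S1).
Then $W$ is simply connected.
The map $M\to U$ is a pushout of $W\to Y$, so it is $a$-connected.
Hence $M$ is $(a-1)$-connected.

(b) By excision $H_i(Y,W)\cong H_i(U,M)$, and this group is zero for $i\le a$.
By the relative Hurewicz theorem, and because $H_a(U)=0$, the composition
$$\pi_{a+1}(Y,W)\cong H_{a+1}(Y,W)\cong H_{a+1}(U,M)\to H_a(M)$$
is surjective.
So each class in $H_a(M)$ is represented by a map $S^a\to\Int W$ that is null-homotopic in $Y$.
This map is homotopic in $\Int W$ to an embedding.
For $d$ odd this holds by general position, and for $d$ even by the Whitney trick, since $W$ is simply connected and $a\ge3$.

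Thus the first surgery of (S2) can be made in $\Int W$, and the map to $Y$ extends over its trace.
The sphere has dimension and codimension at least 3, so $W$ remains simply connected.
The manifold $M$ remains $(a-1)$-connected, and $U$ is unchanged.
So the same argument applies to each subsequent surgery of (S2).
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}

An ambient isotopy gives a path of types that transports one exterior to the other.
So the map of the theorem is well defined.
Parts (a) and (b) follow from its bijectivity.

\smallskip
{\it Proof of the surjectivity.}
Let $W$ be a filling of a type $t$.
Apply the Surgery Lemma \ref{l:sur} with $d=m$, $P=D$ and $M=D\cup W$.
This is possible because $[m/2]\le h+1$, and because $M$ is a framed boundary, so that $\sigma(M)=0$.
We obtain a filling in the same class for which $W$ is simply connected and $M$ is a homotopy sphere.

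Form the connected sum of $W$ with a copy of $-M$, mapped to a point of $Y$.
This copy is a framed boundary, so the class of the filling does not change.
The new manifold $D\cup W$ is $M\#(-M)$, which is diffeomorphic to $S^m$ \cite{KM}, \cite{Mi65}.
Choose an orientation-preserving diffeomorphism.
Then the zero section of $D$ becomes an embedding $f:N\to S^m$ with exterior $W$.

We have $H_i(Y,W)\cong H_i(U,S^m)=0$ for $i\le h+1$.
So $W\to Y$ is $(h+1)$-connected and identifies $Y$ with $P_hW$.

After a homotopy, our framing of $S^m$ is standard outside a small ball in $\Int W$.
So the filling $W$ is the connected sum of $C_f$ and a framed $m$-sphere mapped to a point.
This framed sphere is a framed boundary because $D\cup W$ is.
Hence $(t,W)$ and $(t_f,C_f)$ define the same element.
\qed

\smallskip
{\it Proof of the injectivity.}
Suppose that a path of types transports $C_{f_0}$ to a filling bordant to $C_{f_1}$.
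Let $P\cong D\times I$ be the disc bundle of this path.
The bordism is a framed $(m+1)$-manifold $W$ with a map to $Y$ and with
$$\partial W=C_{f_0}\cup(S\times I)\cup C_{f_1}.$$
Then $P\cup W$ is a framed cobordism between two copies of $S^m$.
It contains $N\times I$ as a cobordism from $f_0$ to $f_1$.

Make $W$ connected by surgery.
Delete an open tubular neighbourhood of an arc in $W$ from $\Int C_{f_0}$ to $\Int C_{f_1}$.
Keep the notation $W$ and put $M:=P\cup W$.
Now
$$\partial M=B_0\cup(S^{m-1}\times I)\cup B_1\cong S^m,$$
where $B_i\subset S^m$ is a ball containing a tubular neighbourhood of $f_i(N)$.

Since $[(m+1)/2]=h+1$, the Surgery Lemma \ref{l:sur} applies with $d=m+1$.
Use part (a).
Then form the boundary connected sum, along $S^{m-1}\times I$, with a plumbing whose invariant is $-\sigma(M)$, mapped to a point of $Y$.
Then use part (b).
As a result $W$ is simply connected and $M$ is contractible.
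The cylinder $S^{m-1}\times I$ has been replaced by its connected sum $Q$ with a homotopy sphere.

Put $C_i:=C_{f_i}\cap B_i$.
These manifolds are simply connected, and $H_*(W,C_i)\cong H_*(M,B_i)=0$ by excision.
So $W$ is an $h$-cobordism from $C_0$ to $C_1$ with side boundary $(S\times I)\sqcup Q$.
By the $h$-cobordism theorem \cite{Mi65} the $m$-dimensional cobordism $Q$ is a product.
By the relative version of that theorem, the product structures on $S\times I$ and $Q$ extend over $W$.

Together with the product structure on $P$, this gives an orientation-preserving diffeomorphism $\psi:B_0\to B_1$ such that $\psi f_0=f_1$.
By the disc theorem $\psi:B_0\to S^m$ is isotopic to the inclusion.
So $f_0$ and $f_1$ are isotopic.
\qed

\subsection{Proof of Theorem \ref{t:34}}\label{s:34}

{\bf Definition of $\E$.}
Let $\RS Y$ be the fibre of the augmentation $\Sigma^\infty Y_+\to\Sigma^\infty S^0$.
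A base point of $Y$ identifies it with $\Sigma^\infty Y$.
For a formal immersion and any map $\lambda:S\to Y$ there is a cofibre sequence
\begin{equation}\label{e:cof}
\Sigma^{-1}N^\nu\to\RS Y\to\RS U.
\end{equation}
Compose its first map with the Pontryagin--Thom map $S^{m-1}\to\Sigma^{-1}N^\nu$ of the framed pair $(D,S)$.
For a type $t$ this gives a point of $\Omega^{\infty+m-1}\RS Y$ that represents $b(t)$ and depends continuously on $t$.
We denote this point also by $b(t)$.

By the Pontryagin--Thom theorem, $F(t)$ is the set of components of the space of paths from $b(t)$ to zero.
Let $\E$ be the space of types equipped with such a path.
Then Theorem \ref{t:main} says that
$$E^m(N)\cong\pi_0\E.$$

{\it Proof of Theorem \ref{t:34}.}
The inequality $3m\ge4n+6$ means that $h\le2k-4$.
Let $\T_*$ be the space of types with a chosen base point in $Y$.
We show that $\T_*\simeq\LL$.

By Theorem \ref{t:types} the homotopy groups of $Y$ lie in degrees from $k-1$ to $h$.
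By the Freudenthal theorem, $\Omega^\infty$ is an equivalence from spectra to pointed spaces with homotopy groups in this range.
So we can write $Y=\Omega^\infty\X'$ and regard $\lambda$ as a map of spectra $\Sigma^\infty S_+\to\X'$.
Also by that theorem, $\Sigma^\infty Y\to\X'$ is an isomorphism on homotopy groups in degrees $\le2k-3$, and so in degrees $\le h+1$.
In particular $\pi^s_{h+1}(Y)=0$.

The space $U$ is simply connected.
Hence by \eqref{e:cof} it is $(h+1)$-connected if and only if $\lambda\beta:\X\to\X'$ is an isomorphism on homotopy groups in degrees $\le h$.
This says that $\lambda\beta$ is the $h$-th Postnikov section of $\X$, which is unique up to a contractible choice.
So a point of $\T_*$ is a formal immersion with an extension of $\X\to\X_h$ along $\beta$.
That is, $\T_*\simeq\LL$, and under this equivalence $Y=Y_N$.

The fibres of $\T_*\to\T$ are the simply connected spaces $Y$.
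So pulling $\E$ back to $\T_*$ does not change $\pi_0$.
The pullback is the fibre of the map
$$b:\LL\to\Omega^{\infty+m-1}\Sigma^\infty Y_N.$$
On fundamental groups this map induces $b_\ell$.
The theorem follows from the homotopy exact sequence.
\qed

\subsection{Proof of Theorem \ref{t:ab}}\label{s:ab}

Put $r:=\lceil n/2\rceil$.
The cells of $(N,A)$ have dimensions from $r+1$ to $n$.

\smallskip
{\it The restriction map.}
Take a formal immersion and a map $S\to Y$ with $Y$ simply connected.
Let $U_A$ be the analogue of $U$ over $A$.
Both spaces are simply connected.
The homology of $(U,U_A)$ vanishes below degree $r+k+1$, and
$$r+k+1\ \ge\ \frac m2+\frac k2+1\ \ge\ h+3.$$
So $U$ is $(h+1)$-connected if and only if $U_A$ is.
Hence the restriction $\T\to\T(A)$ is defined, and its fibre over $t|_A$ is $\Gamma$.

Therefore the fibre of $\E\to\T(A)$ over $t|_A$ is the fibre $\Phi$ of the map
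$$b:\Gamma\to\Omega^{\infty+m-1}\RS Y.$$
By Theorem \ref{t:main} it remains to show that $G:=\pi_0\Phi$ is an abelian group fitting into \eqref{e:seq}.
We do this with the fibrewise Freudenthal theorem and Atiyah duality, as is usual in the metastable range.

\smallskip
{\it The map $b$ is an integral.}
For $x\in N$ let $S^{T_x}$ be the one-point compactification of $T_xN$, and put
$$\mathbf R_x:=S^{T_x}\wedge\Sigma^{1-m}\RS Y.$$
A point $z\in Z_x$ gives a map $\Sigma^{-1}S^{\nu_x}=\RS S(\nu_x)\to\RS Y$ and an equivalence $S^{T_x}\wedge S^{\nu_x}\simeq S^m$.
So it gives a point $\theta(z)\in\Omega^\infty\mathbf R_x$.

By parametrized Atiyah duality \cite[Chapters 18, 19]{MS06} the spectrum of sections of $\mathbf R$ is $N_+\wedge\Sigma^{1-m}\RS Y$.
Collapsing $N$ to a point gives a map of spectra $\int$ from this spectrum to $\Sigma^{1-m}\RS Y$.
Under the same duality the Pontryagin--Thom map $S^m\to N^\nu$ corresponds to the unit section of $S^T\wedge S^\nu\simeq S^m$.
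So by naturality $b(s)=\int\theta(s)$ for every section $s$ of $Z$.

\smallskip
{\it Passage to spectra.}
Let $K_x$ be the $r$-connected cover of the pointed space $(Z_x,t(x))$.
Write $\Gamma(N,A;-)$ for sections that equal the base section on $A$.
The space $\Gamma(N,A;P_rZ)$ is contractible, because the cells of $(N,A)$ have dimension greater than $r$.
Hence $\Gamma(N,A;K)\to\Gamma$ is a homotopy equivalence.

The pointed maps $K_x\to\Omega^\infty\mathbf R_x$ given by $z\mapsto\theta(z)-\theta(t(x))$ extend to maps of spectra $\Sigma^\infty K_x\to\mathbf R_x$.
Let $\mathbf\Gamma$ be the spectrum $\Gamma(N,A;\Sigma^\infty K)$.
Composing these maps with $\int$ we get a map of spectra
$$\mathbf b:\mathbf\Gamma\to\Sigma^{1-m}\RS Y.$$
By construction $b-b(t)$ is the composition
$$\Gamma\simeq\Gamma(N,A;K)\overset u\longrightarrow\Omega^\infty\mathbf\Gamma\overset{\Omega^\infty\mathbf b}\longrightarrow\Omega^{\infty+m-1}\RS Y.$$
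The exterior of the given embedding provides a path from $b(t)$ to zero.
So $\Phi$ is the fibre of this composition.

By the Freudenthal theorem the fibres of $K_x\to\Omega^\infty\Sigma^\infty K_x$ are $2r$-connected.
Since $2r\ge n$, obstruction theory shows that the fibres of $u$ are non-empty and connected.
Thus $u$ is bijective on $\pi_0$ and surjective on $\pi_1$.

Let $\mathbf G$ be the fibre of $\mathbf b$.
The map $\Phi\to\Omega^\infty\mathbf G$ is a pullback of $u$, so it is also bijective on $\pi_0$.
Hence $G\cong\pi_0\mathbf G$ and $\pi_0\Gamma\cong\pi_0\mathbf\Gamma$ are abelian groups.
The homotopy exact sequence of $\mathbf G\to\mathbf\Gamma\to\Sigma^{1-m}\RS Y$ and the surjectivity of $\pi_1\Gamma\to\pi_1\mathbf\Gamma$ give \eqref{e:seq}.
\qed

\begin{thebibliography}{Ha66A}

\bibitem[AK]{AK} S. Ahearn, N. Kuhn, {\it Product and other fine structure in polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. 2 (2002), 591--647.

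\bibitem[Br68]{Br68} W. Browder, {\it Embedding smooth manifolds}, Proc. Internat. Congr. Math. (Moscow, 1966), Mir, 1968, 712--719.

\bibitem[Br72]{Br72} W. Browder, {\it Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem[CS11]{CS11} D. Crowley, A. Skopenkov, {\it A classification of smooth embeddings of 4-manifolds in 7-space, II}, Internat. J. Math. 22 (2011), 731--757.

\bibitem[FTW]{FTW} B. Fresse, V. Turchin, T. Willwacher, {\it On the rational homotopy type of embedding spaces of manifolds in $\mathbb R^n$}, arXiv:2008.08146.

\bibitem[GK15]{GK15} T. Goodwillie, J. Klein, {\it Multiple disjunction for spaces of smooth embeddings}, J. Topol. 8 (2015), 651--674.

\bibitem[GKW]{GKW} T. Goodwillie, J. Klein, M. Weiss, {\it Spaces of smooth embeddings, disjunction and surgery}, in: Surveys on surgery theory, vol. 2, Ann. of Math. Stud. 149 (2001), 221--284.

\bibitem[Ha63]{Ha63} A. Haefliger, {\it Plongements diff\'erentiables dans le domaine stable}, Comment. Math. Helv. 37 (1962/63), 155--176.

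\bibitem[Ha66A]{Ha66A} A. Haefliger, {\it Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$}, Ann. of Math. 83 (1966), 402--436.

\bibitem[Ha66C]{Ha66C} A. Haefliger, {\it Enlacements de sph\`eres en codimension sup\'erieure \`a 2}, Comment. Math. Helv. 41 (1966/67), 51--72.

\bibitem[KM]{KM} M. Kervaire, J. Milnor, {\it Groups of homotopy spheres: I}, Ann. of Math. 77 (1963), 504--537.

\bibitem[Kr99]{Kr99} M. Kreck, {\it Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

\bibitem[MS06]{MS06} J. P. May, J. Sigurdsson, {\it Parametrized homotopy theory}, Amer. Math. Soc., 2006.

\bibitem[Mi65]{Mi65} J. Milnor, {\it Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem[Mo68]{Mo68} R. Mosher, {\it Some stable homotopy of complex projective space}, Topology 7 (1968), 179--193.

\bibitem[Mu05]{Mu05} B. Munson, {\it Embeddings in the 3/4 range}, Topology 44 (2005), 1133--1157.

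\bibitem[Sk06]{Sk06} A. Skopenkov, {\it Embedding and knotting of manifolds in Euclidean spaces}, London Math. Soc. Lecture Note Ser. 347 (2008), 248--342; arXiv:math/0604045.

\bibitem[Sk08]{Sk08} A. Skopenkov, {\it A classification of smooth embeddings of 3-manifolds in 6-space}, Math. Z. 260 (2008), 647--672.

\bibitem[Sk10]{Sk10} A. Skopenkov, {\it A classification of smooth embeddings of 4-manifolds in 7-space, I}, Topology Appl. 157 (2010), 2094--2110.

\bibitem[Sk15]{Sk15} A. Skopenkov, {\it Classification of knotted tori}, arXiv:1502.04470.

\bibitem[Wa70]{Wa70} C. T. C. Wall, {\it Surgery on compact manifolds}, Academic Press, 1970.

\end{thebibliography}

\end{document}
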